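\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\RR}{\mathscr R}
\newcommand{\Cy}{\mathrm{Cycl}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf The exact cyclicity of Kolmogorov polycycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider polynomial Kolmogorov systems $\dot x=xf(x,y)$, $\dot y=yg(x,y)$ for which the boundary $\Gamma$ of the first quadrant is a hyperbolic polycycle in the Poincar\'e disc. Mar\'in and Villadelprat found the first three Lyapunov quantities of $\Gamma$, the third one under a restriction on the hyperbolicity ratios $\lambda_1,\lambda_2,\lambda_3$. We construct the whole sequence for arbitrary ratios, and we prove a bound of Bautin type that also covers the case in which the return map $\RR$ is the identity. When it is not, we determine the cyclicity of $\Gamma$ among the Kolmogorov systems of sufficiently large degree. If $\lambda_1\lambda_2\lambda_3=1$ and $\RR(s)-s\sim\Delta s^{1+\rho}|\log s|^m$, the cyclicity equals
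\[
1+\lfloor\rho\rfloor+\lfloor\rho/\lambda_1\rfloor+\lfloor\rho\lambda_3\rfloor-m,
\]
except in two explicit resonant configurations, where it is one less.
\end{abstract}

\section{Introduction and main results}

Our starting point is the work of Mar\'in and Villadelprat \cite{MV} on the limit cycles that bifurcate from the boundary $\Gamma$ of the first quadrant in families of Kolmogorov systems
\begin{equation}\label{kol}
\dot x=xf(x,y),\qquad \dot y=yg(x,y).
\end{equation}
They introduce three functions of the parameters that behave like the first three Lyapunov quantities of a focus. The third one requires that no hyperbolicity ratio be equal to $1$. With these functions one can prove that the cyclicity of $\Gamma$ is at most $0$, $1$ or $2$, or at least $1$, $2$ or $3$. For a focus much more is true. There is an infinite sequence of Lyapunov quantities, the ideal that they generate bounds the cyclicity, and a weak focus of order $k$ produces exactly $k$ limit cycles under general perturbations. Our aim is to obtain the complete analogue for $\Gamma$, with no assumption on the ratios.

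\begin{defi}
Let $\{X_\mu\}$ be a family of vector fields and $\Gamma$ a polycycle of $X_{\mu_0}$. The \emph{cyclicity} $\Cy\big((\Gamma,X_{\mu_0}),X_\mu\big)$ is the least $k$ such that, for some $\varepsilon>0$, no $X_\mu$ with $|\mu-\mu_0|<\varepsilon$ has more than $k$ limit cycles at Hausdorff distance less than $\varepsilon$ from $\Gamma$.
\end{defi}

Suppose that $f$ and $g$ have degree at most $n$, and use the homogeneous coordinates $[Z_1:Z_2:Z_3]=[y:1:x]$. Let $G_1,G_2,G_3$ be the homogenisations in degree $n$ of $f$, $g-f$ and $-g$. The orbits of \eqref{kol} are the leaves of
\[
\omega=\sum_{i=1}^3G_i\,\frac{dZ_i}{Z_i},\qquad G_1+G_2+G_3=0.
\]
The triangle $\Gamma$ has closed sides $\Gamma_i\subset\{Z_i=0\}$ and vertices $s_i=\Gamma_i\cap\Gamma_{i+1}$, with indices taken modulo $3$. We denote by $\K_n$ the set of systems such that
\[
G_i>0\text{ on }\Gamma_i\quad\text{for }i=1,2,3.
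\]
This is an open subset of the space of coefficients, and the condition is equivalent to the hypotheses \textbf{H1} and \textbf{H2} of \cite{MV}. For these systems $\Gamma$ is a polycycle, and $s_i$ is a saddle with hyperbolicity ratio $\lambda_i=(G_i/G_{i+1})(s_i)$. We write $\RR$ for the return map on the section $s\mapsto(1,s)$. The cyclicity is zero when $\lambda_1\lambda_2\lambda_3\ne1$, see \cite[Theorem A]{MV}. So we fix a parameter $\mu_0$ at which this product is $1$.

\begin{defi}\label{list}
The \emph{weights} of the sides are $w_1=1$, $w_2=\lambda_1(\mu_0)$ and $w_3=1/\lambda_3(\mu_0)$, so that $w_{i+1}=\lambda_i(\mu_0)w_i$. A \emph{level} is an element of $\bigcup_iw_i\Z_{\ge0}$. We put $\rho_1=\rho_2=0$ and let $\rho_3\le\rho_4\le\cdots$ be the numbers $jw_i$, with $j\ge1$ and $i=1,2,3$, listed with repetitions. We define $m_k=\#\{j>k:\rho_j=\rho_k\}\in\{0,1,2\}$. If the three weights are commensurable, $L$ is their least positive common multiple.
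\end{defi}

As in \cite{MV}, we say that $d_1,\dots,d_k$ are \emph{independent} at $\mu_0$ if they vanish there and each $d_j$ takes both signs on $\{d_1=\dots=d_{j-1}=0\}$ arbitrarily close to any point of $\{d_1=\dots=d_j=0\}$ near $\mu_0$. For $j=k$ this is required only at $\mu_0$. Linear independence of the gradients is a sufficient condition.

\begin{bigtheo}\label{thmA}
Let $\{X_\mu\}$ be an analytic family in $\K_n$ with $\lambda_1\lambda_2\lambda_3=1$ at $\mu_0$. There are analytic germs $d_1=1-\lambda_1\lambda_2\lambda_3$, $d_2$, $d_3,\dots$ at $\mu_0$, given in Definition~\ref{lyap}, with the following properties.
\begin{enumerate}[$(a)$]
\item $\RR(\,\cdot\,;\mu_0)\equiv\mathrm{Id}$ if and only if every $d_k$ vanishes at $\mu_0$. If $d_{k+1}$ is the first one that does not vanish, then
\[
\RR(s;\mu_0)-s\sim\Delta\,s^{1+\rho_{k+1}}|\log s|^{m_{k+1}}\quad\text{as }s\to0^+,\text{ with }\Delta\,d_{k+1}(\mu_0)>0.
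\]
\item The set $J=\{k:d_k\notin(d_1,\dots,d_{k-1})\}$ is finite, and
\[
\Cy\big((\Gamma,X_{\mu_0}),X_\mu\big)\le\max(\#J-1,0).
\]
In particular, the cyclicity is at most $k$ if $d_{k+1}(\mu_0)\ne0$.
\item Suppose that $d_1,\dots,d_k$ are independent at $\mu_0$. Suppose also that $\lambda_i$ is constant on $\{d_1=0\}$ whenever $w_i$ and $w_{i+1}$ have a common multiple in $(0,\rho_k]$. Then the cyclicity is at least $k$ if $\RR(\,\cdot\,;\mu_0)\not\equiv\mathrm{Id}$, and at least $k-1$ otherwise.
\end{enumerate}
\end{bigtheo}

The second hypothesis in $(c)$ is void for $k\le2$, and for $k=3$ if no ratio equals $1$. In these cases $d_k$ and the function with the same name in \cite{MV} have the same sign on $\{d_1=\dots=d_{k-1}=0\}$, because both are positive multiples of the same coefficient of the return map. Hence the main theorem of \cite{MV} is contained in Theorem~\ref{thmA}. The hypothesis cannot be dropped in general, see Remark~\ref{needed}.

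The integer $k$ in $(a)$ will be called the \emph{order} of $X_{\mu_0}$. Systems with $\lambda_1\lambda_2\lambda_3\neq1$ have order $0$. Counting the terms of the list in Definition~\ref{list} shows that, if $\RR(s)-s\sim\Delta s^{1+\rho}|\log s|^m$, the order is
\begin{equation}\label{order}
k=1+\lfloor\rho\rfloor+\lfloor\rho/\lambda_1\rfloor+\lfloor\rho\lambda_3\rfloor-m.
\end{equation}
By analogy with the focus, one expects the order to be the exact cyclicity. This is true with two exceptions. A system is \emph{exceptional} if its three ratios are rational, $m=1$, $\rho\in\{L,2L\}$, and its saddle quantities satisfy the sign condition in Definition~\ref{exc}. For $\rho=L$ this condition says that the first saddle quantities that can be nonzero have the same strict sign at the three vertices.

\begin{bigtheo}\label{thmB}
Let $X\in\K_n$ have order $k\ge1$. Put $k^*=k-1$ if $X$ is exceptional and $k^*=k$ otherwise. Then the cyclicity of $\Gamma$ is at most $k^*$ in every analytic family in $\K_n$ through $X$. If $n\ge k+2$, its cyclicity in $\K_n$ is exactly $k^*$.
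\end{bigtheo}

Multiplying $X$ by a power of $1+x+y$ raises $n$ and does not change the orbits in the quadrant. So Theorem~\ref{thmB} gives the maximal cyclicity of every Kolmogorov polycycle whose return map is not the identity. We do not determine the exact value in $\K_n$ when $n<k+2$.

The stability of $\Gamma$ when $\lambda_1\lambda_2\lambda_3=1$ was studied by Gasull, Ma\~nosa and Ma\~nosas \cite{GMM}. Queiroz Arakaki and Santana \cite{QS} extended the three quantities of \cite{MV} to polycycles with any number of vertices and unbroken connections. To our knowledge, \cite{MV} and \cite{QS} are the closest earlier results. The preprints \cite{Mou,OAI} assert the finiteness of the number of limit cycles in much greater generality. We are concerned with its value, and we do not use them. Lower bounds for perturbations that break the connections can be found in \cite{BGS,Duk}.

Our scheme of proof, an expansion with compensators followed by a division in the Bautin ideal, is the one that Roussarie used for saddle loops \cite{R86,R89,Rbook}. The quasi-analyticity argument is due to Ilyashenko \cite{Ily}, and it was adapted to unfoldings in \cite{EMR}. The difficulty here is that the return map contains monomials whose exponents are sums of multiples of the three weights. There are of the order of $\rho^3$ of them below the level $\rho$, and they coalesce at resonances. We show that only a linear number matter. They correspond to the vertices, the edges and the interior of a triangle, the last contribution being the curvature of a $1$-form in three dimensions.

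Section~\ref{secA} contains the expansion of the displacement map (Theorem~\ref{expansion}) and the proof of Theorem~\ref{thmA}. Theorem~\ref{thmB} is proved in Section~\ref{secB}. In Section~\ref{secC} we show that all orders and both exceptions occur, and we extend Theorem~\ref{thmA} to polycycles with more vertices under a nonresonance condition.

\section{Proof of Theorem \ref{thmA}}\label{secA}

We put $w=\min w_i$. For a level $\ell$ we set $S_\ell=\{i:\ell\in w_i\Z\}$, and we call $\ell$ \emph{simple}, \emph{double} or \emph{triple} according to the size of $S_\ell$. The triple levels are $0$ and the multiples of $L$. To each level we attach a side $\iota(\ell)$ and, unless it is simple, a saddle $\jmath(\ell)$:
\[
\iota=i\ \text{ if }S_\ell=\{i\},\qquad \iota=\jmath=i\ \text{ if }S_\ell=\{i,i+1\},\qquad \iota=1,\ \jmath=3\ \text{ if $\ell$ is triple.}
\]

Take local coordinates $(\xi,\eta)$ at $s_i$, analytic in $\mu$ and positive in the quadrant, with $\Gamma_i=\{\xi=0\}$ and $\Gamma_{i+1}=\{\eta=0\}$. Writing $\xi=e^{-w_it}$ and $\eta=e^{-w_{i+1}t'}$, the orbits satisfy
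\begin{equation}\label{corner}
\frac{dt'}{dt}=-r_i(\xi,\eta;\mu),\qquad \bar r_i:=r_i(0,0;\mu)=\frac{\lambda_i(\mu)}{\lambda_i(\mu_0)}.
\end{equation}
We call $(\xi,\eta)$ a \emph{chart} if $\log r_i$ is holomorphic near $\mathcal C\times\{\mu_0\}$, where $\mathcal C$ is the complex cross $\{\xi\eta=0,\ |\xi|\le1,\ |\eta|\le1\}$. Suitable constant multiples of $Z_i/Z_{i-1}$ and $Z_{i+1}/Z_{i-1}$ form a chart.

The \emph{entry} section is $\{t'=0\}$, with coordinate $t$, and the \emph{exit} section is $\{t=0\}$, with coordinate $t'$. Let $D_i$ be the Dulac map between them. Let $T_i$ be the transition along $\Gamma_i$ from the exit of $s_{i-1}$ to the entry of $s_i$. Then $T_i(t)-t$ is a convergent power series in $e^{-w_it}$, and the return map to the entry of $s_1$ is
\[
R=T_1\circ D_3\circ T_3\circ D_2\circ T_2\circ D_1.
\]

The \emph{level} of a monomial $\xi^p\eta^q=e^{-\alpha t-\alpha't'}$ is $\min(\alpha,\alpha')$. The monomial is \emph{resonant} if $\alpha=\alpha'$. Among the functions holomorphic near $\mathcal C\times\{\mu_0\}$, we denote by $\J_\ell$ and $\J_{>\ell}$ the ideals generated by the monomials of level $\ge\ell$ and $>\ell$. The next result combines Dulac's normal form with a normalisation of the transitions.

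\begin{prop}\label{normal}
There are a constant $C$ and analytic germs $b_{i\ell}(\mu)$, $P_\ell(\mu)$, with $b_{i\ell}=0$ unless $i,i+1\in S_\ell$, such that for every level $M$ there are charts in which:
\begin{enumerate}[$(a)$]
\item $\log r_i\equiv\sum_{\ell\le M}b_{i\ell}\,e^{-\ell(t+t')}$ modulo $\J_{>M}$;
\item $T_i(t)=t+\sum_{\ell\le M,\ \iota(\ell)=i}P_\ell\,e^{-\ell t}$ up to terms $e^{-\ell t}$ with $\ell>M$;
\item the entry coordinate of $s_1$ is $u+O(e^{-u})$, where $u:=-\log s-C$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on the level, starting with level $0$. Replace $t'$ by $t'+h(\xi)$, where $h(0)=0$ and $\partial_th=r_i(\xi,0)-\bar r_i$. This makes $r_i$ constant on $\eta=0$. The symmetric change of $t$ then makes it constant on $\xi=0$. Both changes fix the cross pointwise, so they give new charts, in which $(a)$ holds with $b_{i0}=\log\bar r_i$.

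A translation $t'\mapsto t'+\gamma_i(\mu)$ with $\gamma_i(\mu_0)<0$ shrinks the cross, so it also gives a chart. It adds $\gamma_i$ to the exit coordinate and $\gamma_i/\bar r_i+o(1)$ to the entry coordinate. Thus the constant term of $T_i$ increases by $\gamma_i/\bar r_i-\gamma_{i-1}$. We choose $\gamma_1$ so that $(c)$ holds, and then $\gamma_2$ and $\gamma_3$ so that $T_2$ and $T_3$ have no constant term. The three are negative if $C$ is large.

Suppose now that the levels below $\ell>0$ have been treated. For $h\in\J_\ell$, the change $t'\mapsto t'+h$ fixes the cross, preserves $(c)$, and does not affect the terms of the transitions below level $\ell$. It multiplies $r_i$ by $1-\partial_th/r_i+\partial_{t'}h$. Since $\J_\ell\J_{>0}\subset\J_{>\ell}$, a monomial $h=e^{-\alpha t-\alpha't'}$ of level $\ell$ adds
\begin{equation}\label{homol}
(\alpha/\bar r_i-\alpha')\,h
\end{equation}
to $\log r_i$ modulo $\J_{>\ell}$. On the nonresonant monomials of level $\ell$ one of $\alpha,\alpha'$ equals $\ell$, so the factor in \eqref{homol} is bounded away from zero for complex $\mu$ near $\mu_0$. We can therefore remove all these monomials by a convergent $h$. This gives $(a)$.

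If $i,i+1\in S_\ell$, we may still apply at $s_i$ the resonant change $h=\gamma(\mu)e^{-\ell(t+t')}$, which preserves the form of $(a)$. At level $\ell$ it subtracts $\gamma$ from the coefficient of $T_{i+1}$, modifies that of $T_i$, and leaves the third transition unchanged. At a double level we use it once, to cancel the coefficient of $T_{i+1}$. At a triple level we use it at $s_2$ and then at $s_1$, to cancel those of $T_3$ and $T_2$. This gives $(b)$.
\end{proof}

Once the initial charts and $C$ are fixed, the construction involves no further choices, and it depends on $\mu_0$ only through the weights. The limit cycles near $\Gamma$ correspond to the large isolated zeros of the \emph{displacement map}
\[
\delta(u;\mu):=\log\frac{\RR(s;\mu)}{s},\qquad s=e^{-u-C}.
\]
We will expand it in the functions
\[
\Phi(\nu_0,\dots,\nu_j)(u):=u^j\int_{\theta_i\ge0,\ \sum\theta_i=1}e^{-u(\theta_0\nu_0+\dots+\theta_j\nu_j)}\,d\theta_1\cdots d\theta_j .
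\]
By the Hermite--Genocchi formula, $(-1)^j\Phi$ is the divided difference of $\nu\mapsto e^{-\nu u}$ at the \emph{nodes} $\nu_0,\dots,\nu_j$. For $j=1$ it is an exponential times an Ecalle--Roussarie compensator. It equals $u^je^{-\nu u}/j!$ when all the nodes equal $\nu$. Moreover $\varphi_j=\Phi(\nu_0,\dots,\nu_j)$ satisfies
\begin{equation}\label{chain}
\varphi_0=e^{-\nu_0u},\qquad (\partial_u+\nu_j)\varphi_j=\varphi_{j-1}\ \text{ and }\ \varphi_j(0)=0\ \text{ for }j\ge1.
\end{equation}

\begin{defi}\label{lyap}
Put $\kappa_1=1$, $\kappa_2=\bar r_1$, $\kappa_3=\bar r_1\bar r_2$ and $W_\ell=b_{1\ell}+b_{2\ell}+b_{3\ell}$. Let $\beta_i(v)$ be the sum of $b_{i\ell}e^{-\ell v}$ over the triple levels $0\le\ell\le M$, and define
\[
A=e^{\beta_1}-1,\qquad B=e^{-\beta_2}-1,\qquad K=\bar r_2\,(AB'-A'B)=\sum_{\ell>0}K_\ell\,e^{-\ell v}.
\]
For $\ell\le M$ the coefficient $K_\ell$ does not depend on $M$. We set
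\[
(d_1,\phi_1)=(1-e^{W_0},\,u),\qquad (d_2,\phi_2)=(-P_0,\,1).
\]
For $\ell>0$, the pairs $(d_k,\phi_k)$ with $\rho_k=\ell$ are the following, in this order:
\[
\begin{array}{ll}
\big(K_\ell,\ \Phi(\ell\kappa_1,\ell\kappa_2,\ell\kappa_3)\big)&\text{if $\ell$ is triple,}\\[2pt]
\big(-W_\ell,\ \Phi(\ell\kappa_{\jmath(\ell)},\ell\kappa_{\jmath(\ell)+1})\big)&\text{if $\ell$ is double or triple,}\\[2pt]
\big(-P_\ell/\kappa_{\iota(\ell)},\ \Phi(\ell\kappa_{\iota(\ell)})\big)&\text{in all cases.}
\end{array}
\]
\end{defi}

Note that $e^{W_0}=\lambda_1\lambda_2\lambda_3$, and that $\phi_k=u^{m_k}e^{-\rho_ku}/m_k!$ at $\mu_0$. The remainders will be estimated on the complex domains
\[
\Omega_\varepsilon=\big\{(u,\mu):\ \re u>0,\ \ |u|<\varepsilon(\re u)^2,\ \ |u|\,|\mu-\mu_0|<\varepsilon\re u\big\}.
\]

\begin{defi}
We write $h\in\F_\rho$ if for every $\rho'<\rho$ there is $\varepsilon>0$ such that $h$ is holomorphic on $\Omega_\varepsilon$ and $|h|\le e^{-\rho'\re u}$ there. We put $\F_{>\rho}=\bigcup_{\rho'>\rho}\F_{\rho'}$. If $h$ depends on auxiliary variables in $[0,1]$, the estimates are understood to be uniform in them.
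\end{defi}

On $\Omega_\varepsilon$ we have $\re u>1/\varepsilon$, and $|(\kappa-1)u|=O(\varepsilon\re u)$ for every analytic $\kappa$ with $\kappa(\mu_0)=1$. Moreover, if $(u,\mu)\in\Omega_\varepsilon$, $|u'-u|\le\frac12\re u$ and $|\mu'-\mu|\le1/\re u$, then $(u',\mu')\in\Omega_{6\varepsilon}$. Together with Cauchy's estimates, this gives the following rules.
\begin{enumerate}[(F1)]
\item $\F_\rho\F_{\rho'}\subset\F_{\rho+\rho'}$, $u\in\F_0$ and $e^{-\ell\kappa u}\in\F_\ell$. Also $\phi_k\in\F_{\rho_k}$.
\item $\F_\rho$ is stable under differentiation with respect to $u$ and $\mu$.
\item If $h\in\F_\rho$ and $c(\mu)$ is analytic, then $h(\kappa u+c+\F_w)\in\F_\rho$ and $h(u+\F_w)=h(u)+\F_{\rho+w}$.
\end{enumerate}

\begin{lem}\label{dulac}
Let $r(t,t';\mu)$ be holomorphic for $\re t,\re t'>-\varepsilon_0$, $\re(t+t')>1/\varepsilon_0$ and $|\mu-\mu_0|<\varepsilon_0$. Suppose that $r=\bar r(\mu)+O(e^{-w\re(t+t')})$ with $\bar r(\mu_0)=1$. Then the solution of $dt'/dt=-r$ through $(u,0)$ is defined along $t=(1-\theta)u$, $\theta\in[0,1]$, and satisfies $t'=\theta\bar ru+\F_w$. In particular the Dulac map is $D(u)=\bar ru+\F_w$. If $r$ depends smoothly on $\sigma\in[0,1]$, with uniform bounds and with $\bar r$ fixed, then
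\begin{equation}\label{var}
\partial_\sigma D(u)=u\int_0^1(1+\F_w)\,\partial_\sigma r\,d\theta,
\end{equation}
where $\partial_\sigma r$ is evaluated along the solution.
\end{lem}

\begin{proof}
The function $y=t'-\theta\bar ru$ satisfies $\partial_\theta y=u(r-\bar r)$ and $y(0)=0$. Let $(u,\mu)\in\Omega_\varepsilon$ with $\varepsilon$ small. As long as $|y|<\varepsilon_0/2$, the solution stays in the domain of $r$ and $\re(t+t')\ge(1-O(\varepsilon))\re u$. Hence $|\partial_\theta y|=O\big(|u|e^{-w(1-O(\varepsilon))\re u}\big)$, which is small. So the solution reaches $\theta=1$ and $y\in\F_w$. Next, $z=\partial_\sigma y$ solves $\partial_\theta z=u(\partial_{t'}r)z+u\,\partial_\sigma r$ with $z(0)=0$. Since $u\,\partial_{t'}r\in\F_w$ by Cauchy's estimates, \eqref{var} follows.
\end{proof}

The lemma applies to \eqref{corner} in the charts of Proposition~\ref{normal}. Indeed, for small $\varepsilon_0$ the region in the lemma is mapped close to the cross, and on it the elements of $\J_\ell$ are $O(e^{-\ell\re(t+t')})$.

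\begin{theo}\label{expansion}
For every level $M$,
\begin{equation}\label{main}
\delta(u;\mu)=\sum_{\rho_k\le M}d_k(\mu)\big(\phi_k(u;\mu)+\F_{>\rho_k}\big)+\F_{>M}.
\end{equation}
\end{theo}

\begin{proof}
Let $g(u)=u+\F_w$ be the entry coordinate of $s_1$. By the mean value formula,
\[
\delta(u)=\big(g(u)-R(g(u))\big)(1+\F_w).
\]
So, by (F3), it suffices to prove \eqref{main} for $u-R(u)$. We simplify $R$ in three steps and compute what remains in a fourth.

\emph{Step 1: the remainders.} Let $\hat R$ be the map obtained by deleting the remainders in $(a)$ and $(b)$ of Proposition~\ref{normal}. Multiply these remainders by $\sigma\in[0,1]$. By \eqref{var}, the $\sigma$-derivative of each of the six factors of $R$ is in $\F_{>M}$. Each factor has the form $\kappa u+c+\F_w$, so the chain rule gives $R-\hat R\in\F_{>M}$.

From now on we regard $P_\ell$ and $W_\ell$ as adjustable coefficients of $\hat R$. We change $W_\ell$ by changing $b_{\jmath(\ell)\ell}$. This affects neither the $\kappa_i$ nor $K$.

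\emph{Step 2: level zero.} We have $\hat R=e^{W_0}u+P_0+h$, where $h\in\F_w$ does not depend on $P_0$. Treating $W_0$ as one more parameter, (F2) gives $h=h|_{W_0=0}+W_0\F_w$. Thus, if $R_1$ denotes $\hat R$ with $W_0=P_0=0$,
\[
u-\hat R=d_1(u+\F_w)+d_2+(u-R_1).
\]

\emph{Step 3: vertices and edges.} Let $R_\sigma$ be $R_1$ with all the $P_\ell$ and $W_\ell$ multiplied by $\sigma$. In this composition the maps $T_i$ and $D_i$ are evaluated at $\kappa_iu+\F_w$. The part that follows $T_i$ has derivative $1/\kappa_i+\F_w$, and the part that follows $D_i$ has derivative $1/\kappa_{i+1}+\F_w$.

Hence $P_\ell$ contributes $P_\ell\big(e^{-\ell\kappa_iu}/\kappa_i+\F_{\ell+w}\big)$ to $\partial_\sigma R_\sigma$, where $i=\iota(\ell)$. By \eqref{var} and $\bar r_i\kappa_i=\kappa_{i+1}$, the contribution of $W_\ell$ is
\[
W_\ell\Big(u\int_0^1e^{-\ell u((1-\theta)\kappa_i+\theta\kappa_{i+1})}d\theta+\F_{\ell+w}\Big),\qquad i=\jmath(\ell).
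\]
Integrating in $\sigma$, we see that $R_0-R_1$ gives the terms of \eqref{main} associated with $P_\ell$ and $W_\ell$ for $\ell>0$.

\emph{Step 4: the interior.} In $R_0$ the transitions are the identity, and the functions $\log r_i$ are $\beta_1$, $\beta_2$ and $-\beta_1-\beta_2$. Put $a_1=1+A$, $a_2=1$ and $a_3=1+B$. On the positive octant of $\R^3$ consider the form
\[
a_1(v)\,dt_1+a_2(v)\,dt_2+a_3(v)\,dt_3,\qquad v=t_1+t_2+t_3.
\]
On the face spanned by the axes $i$ and $i+1$ its leaves satisfy $dt_{i+1}/dt_i=-a_i/a_{i+1}=-r_i$. Therefore $R_0$ is the holonomy of this form around the boundary of the octant.

We sweep the octant by the planes $(t,(1-\sigma)\tau,\sigma\tau)$, with $\sigma\in[0,1]$. Put $a=1+\sigma B(v)$. In such a plane the leaf through $(u,0,0)$ is the graph of the solution $\tau(t;\sigma,u)$ of
\begin{equation}\label{leaf}
a\,\tau_t+a_1=0,\qquad \tau|_{t=u}=0,\qquad v=t+\tau.
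\end{equation}
Let $E=a\tau_\sigma+B\tau$, which vanishes at $t=u$, and let primes denote $\partial_v$. Differentiating \eqref{leaf} with respect to $\sigma$ gives $E_t=(a'-a_1')\tau_\sigma+B'(1+\tau_t)\tau$. We substitute $\tau_\sigma=(E-B\tau)/a$ and $1+\tau_t=(\sigma B-A)/a$ and obtain
\[
E_t=\frac{a'-a_1'}{a}\,E-\frac{\tau K(v)}{\bar r_2\,a}.
\]
Let $\bar a=1-\sigma+\sigma/\bar r_2$ be the value of $a$ at $v=\infty$. By Lemma~\ref{dulac}, $\tau=\theta u\bar r_1/\bar a+\F_w$ along $t=(1-\theta)u$. Hence the values $Y(\sigma,u)$ and $E_0(\sigma,u)$ of $\tau$ and $E$ at $t=0$ satisfy
\[
aY_u=\bar r_1+\F_w,\qquad E_0=u\int_0^1\frac{\tau K(v)}{\bar r_2\,\bar a}\,(1+\F_w)\,d\theta\in\F_w.
\]

Let $U(\sigma)$ solve $dU/d\sigma=-\big(E_0/(aY_u)\big)(\sigma,U)$ with $U(0)=u$. Then $U=u+\F_w$, and $y(\sigma)=Y(\sigma,U(\sigma))$ satisfies $a\,dy/d\sigma+By=0$. This says that $(0,(1-\sigma)y,\sigma y)$ is a leaf in the face $t_1=0$, so $y(1)=D_2(y(0))$. Since $Y(0,\cdot)=D_1$ and $Y(1,\cdot)=D_3^{-1}$, we conclude that $U(1)=R_0(u)$. Consequently
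\[
u-R_0(u)=\int_0^1\!\!\int_0^1\Big(\frac{\theta u^2}{\bar r_2\,\bar a^2}+\F_w\Big)\,K\Big(u\big(1-\theta+\theta\bar r_1/\bar a\big)+\F_w\Big)\,d\theta\,d\sigma .
\]
For real $\mu$, the substitution $\theta_1=1-\theta$, $\theta_2=\theta(1-\sigma)/\bar a$, $\theta_3=\theta\sigma/(\bar r_2\bar a)$ maps the square onto the standard triangle. It has Jacobian $\theta/(\bar r_2\bar a^2)$ and turns $1-\theta+\theta\bar r_1/\bar a$ into $\sum\theta_i\kappa_i$. The resulting identity for the principal terms extends analytically to complex $\mu$. Expanding $K$, we get
\[
u-R_0(u)=\sum_{0<\ell\le M}K_\ell\big(\Phi(\ell\kappa_1,\ell\kappa_2,\ell\kappa_3)+\F_{\ell+w}\big)+\F_{>M}.\qedhere
\]
\end{proof}

To count zeros we return to real variables, and limits are taken as $(u,\mu)\to(+\infty,\mu_0)$. A function is \emph{$\ell$-negligible} if, for some $\ell'>\ell$, it and each of its $u$-derivatives are $O(e^{-\ell'u})$ uniformly for $\mu$ near $\mu_0$. The elements of $\F_{>\ell}$ have this property. A function $z$ is \emph{$\ell$-regular} if $u^{-1}\log|z|\to-\ell$ and $z^{(p)}/z\to(-\ell)^p$ for all $p$.

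Let $\varphi_j$ be as in \eqref{chain}, with real nodes that tend to $\ell$. Then $\varphi_j(u)=\int_0^ue^{-\nu_jx}\varphi_{j-1}(u-x)\,dx$, and the definition of $\Phi$ gives
\[
\frac{\varphi_j}{\varphi_{j-1}}\ge\int_0^u(1-x/u)^{j-1}e^{-x(\max\nu-\min\nu)}dx\longrightarrow+\infty .
\]
In view of \eqref{chain}, it follows that
\begin{equation}\label{principal}
\varphi_j+\sum_{i<j}h_i(\mu)\varphi_i\quad\text{is $\ell$-regular whenever the $h_i$ are bounded.}
\end{equation}

\begin{lem}\label{cheb}
Let $\psi_1,\dots,\psi_p$ be functions grouped into blocks that belong to distinct levels. Suppose that, up to $\ell$-negligible terms, the block of level $\ell$ consists either of a single $\ell$-regular function, or of functions
\[
\phi_j+\sum_{k>j,\ \rho_k=\ell}h_{jk}(\mu)\phi_k
\]
with bounded $h_{jk}$ and distinct indices $j$ such that $\rho_j=\ell$. Then there is $u_0$ such that, for all $\mu$ near $\mu_0$, every nontrivial linear combination of $\psi_1,\dots,\psi_p$ has at most $p-1$ zeros on $(u_0,+\infty)$.
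\end{lem}

\begin{proof}
Subfamilies satisfy the same hypothesis. By the Wronskian criterion for Chebyshev systems \cite{KS}, it suffices to show that the Wronskian of $\psi_1,\dots,\psi_p$ does not vanish for $u$ large and $\mu$ near $\mu_0$.

Consider a block $y_1,\dots,y_q$ of level $\ell$ without its negligible terms, and let $z$ be its Wronskian. We claim that $z$ is $q\ell$-regular. We also claim that each minor $\det(y_a^{(p_b)})$, divided by $z$, tends to the corresponding quotient for the \emph{model block} $e^{-\ell u},ue^{-\ell u},\dots,u^{q-1}e^{-\ell u}$.

For $q=1$ this is the hypothesis or \eqref{principal}. Otherwise the $y_a$ solve the equation $\prod_i(\partial_u+\nu_i)y=0$, where the $\nu_i$ are the nodes of the level. If $q$ is the order of this equation, then $z=\pm e^{-u\sum\nu_i}$ and each minor is $z$ times a fixed polynomial in the nodes. The claims follow.

The remaining case is $q=2$ with three nodes. Let $z_{ab}=\varphi_a\varphi_b'-\varphi_a'\varphi_b$. By \eqref{chain}, the functions $z_{01},z_{02},z_{12}$ satisfy \eqref{chain} for the nodes $\nu_0+\nu_1$, $\nu_0+\nu_2$, $\nu_1+\nu_2$. Up to sign, $z$ is one of them plus a bounded combination of the preceding ones. So $z$ is $2\ell$-regular by \eqref{principal}. The minors with orders of derivation $(0,1)$ and $(0,2)$ are $z$ and $z'$, and the sum of those with orders $(1,2)$ and $(0,3)$ is $z''$. Using the differential equation, every minor is therefore a combination of $z,z',z''$ whose coefficients are fixed polynomials in the nodes. The same formula holds for the model block with all nodes equal to $\ell$. This proves the claims.

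The negligible terms change each minor by $o(z)$. Now expand the full Wronskian by Laplace's rule along the blocks, and divide it by the product of their functions $z$. The quotient tends to the corresponding one for the model blocks. This limit is nonzero, because the model blocks together form a fundamental system of a linear equation with constant coefficients.
\end{proof}

The last ingredient is needed only when the return map is the identity.

\begin{lem}\label{bautin}
Let $I$ be the ideal generated by all the $d_k$ in the ring of holomorphic germs at $\mu_0$. Then $\delta(u;\cdot)\in I$ for all $(u,\mu_0)\in\Omega_\varepsilon$, if $\varepsilon$ is small. Moreover the last remainder in \eqref{main} can be written as $\sum_{j\in J}d_j\mathcal E_j$, where each $\mathcal E_j$ is $M$-negligible.
\end{lem}

\begin{proof}
The ring is Noetherian, so $J$ is finite and $I=(d_j)_{j\in J}$. By Krull's intersection theorem, $I$ is the common kernel of the linear forms $\chi$ that vanish on $I$ and on some power of the maximal ideal. Each $\chi$ is a finite combination of derivatives at $\mu_0$.

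Fix $\varepsilon$ such that $\delta$ is holomorphic on $\Omega_{6\varepsilon}$ and $|\delta|\le e^{\re u}$ there. By Cauchy's estimates, $F(u)=e^{-2u}\chi(\delta(u;\cdot))$ is holomorphic and bounded on $\{\re u>0,\ |u|<\varepsilon(\re u)^2\}$. By \eqref{main}, $F=O(e^{-Mu})$ on the real axis for every $M$. For large $c$, the map $\zeta\mapsto\zeta+c\sqrt{1+\zeta}$ sends the right half-plane into this domain. By the Phragm\'en--Lindel\"of theorem, a bounded holomorphic function on the half-plane that decays faster than every exponential on the real axis is zero. Hence $F\equiv0$, and $\delta(u;\cdot)\in I$.

It follows that the last remainder $\mathcal E$ in \eqref{main} also has its germs in $I$. For some $M'>M$ it is $O(e^{-M'\re u})$ on the product of a half-strip $\{\re u>u_0,\ |\operatorname{Im}u|<1\}$ and a complex ball $V$ around $\mu_0$. It remains to divide with bounds, which is classical. We recall an argument.

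Let $H$ be the closed subspace of the Bergman space $A^2(V)$ formed by the functions with germ in $I$. Take balls $V_p$ shrinking to $\mu_0$. Let $H_p$ be the Hilbert space of the tuples $(h,(h_j))\in H\times A^2(V_p)^J$ such that $h=\sum d_jh_j$ on $V_p$. The images of the projections $H_p\to H$ cover $H$. By Baire's theorem and the open mapping theorem one of these projections is onto, and so it has a bounded linear right inverse. Applying it to $\mathcal E(u;\cdot)$ gives holomorphic functions $\mathcal E_j=O(e^{-M'\re u})$ on the half-strip, uniformly near $\mu_0$. Their real parts are $M$-negligible by Cauchy's estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If all the $d_k$ vanish at $\mu_0$, then $\delta(\,\cdot\,;\mu_0)\equiv0$ by Lemma~\ref{bautin}. If $d_{k+1}$ is the first one that does not, then \eqref{main} gives
\[
\delta(u;\mu_0)\sim d_{k+1}(\mu_0)\,u^{m_{k+1}}e^{-\rho_{k+1}u}/m_{k+1}!\,.
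\]
This proves $(a)$.

To prove $(b)$, take $M\ge\rho_j$ for all $j\in J$. In \eqref{main}, write each $d_k$ with $k\notin J$ as a combination of the $d_j$ with $j\in J$ and $j<k$, and divide the remainder by Lemma~\ref{bautin}. We obtain $\delta=\sum_{j\in J}d_j\psi_j$, where the $\psi_j$ satisfy the hypothesis of Lemma~\ref{cheb}. For each $\mu$ near $\mu_0$, either $\delta(\,\cdot\,;\mu)$ is identically zero or it has at most $\#J-1$ zeros on $(u_0,+\infty)$. If $d_{k+1}(\mu_0)\ne0$ then $J\subset\{1,\dots,k+1\}$, and $(b)$ follows.

Under the hypothesis of $(c)$, the nodes of each level $\ell\le\rho_k$ coincide on $\{d_1=0\}$. Hence, if $\mu$ is near $\mu_0$ and $d_1=\dots=d_{j-1}=0\ne d_j$ at $\mu$ for some $j\le k$, then \eqref{main} shows that $\delta(u;\mu)$ has the sign of $d_j(\mu)$ for large $u$. By independence we can make $d_k,d_{k-1},\dots,d_1$ nonzero one after the other, with alternating signs, each time keeping the functions of lower index equal to zero. We take each perturbation so small that the signs already obtained at finitely many large values of $u$ persist. This produces $k-1$ changes of sign of $\delta$ at arbitrarily large $u$. If $\delta(\,\cdot\,;\mu_0)\not\equiv0$, we choose the sign of $d_k$ opposite to that of $\delta(u;\mu_0)$ for large $u$ and get one more.
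\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secB}

We begin with the two special levels. Suppose that $L$ exists, and write $A=\sum A_pz^p$ and $B=\sum B_pz^p$ with $z=e^{-Lv}$. Then $A_0=\bar r_1-1$, $B_0=1/\bar r_2-1$ and
\begin{equation}\label{Kj}
K_{jL}=-L\,\bar r_2\sum_{p+q=j}(q-p)A_pB_q .
\end{equation}
For $j=1,2$ this reduces to $K_{jL}=jL\,\bar r_2(A_jB_0-A_0B_j)$, which vanishes whenever the ratios keep their values at $\mu_0$. This is the origin of the exceptions.

\begin{defi}\label{exc}
Define $e^0=0\in\R^3$, $e^1=(b_{1L},b_{2L},b_{3L})$ and
\[
e^2=(b_{1,2L},b_{2,2L},b_{3,2L})+\tfrac12\big(b_{1L}^2,\,-b_{2L}^2,\,b_{2L}^2-b_{1L}^2\big).
\]
The system $X_{\mu_0}$ is \emph{exceptional} if, for $j=1$ or $j=2$, we have $\RR(s)-s\sim\Delta s^{1+jL}|\log s|$ and there is $\tau\in\R$ such that the three entries of $e^j+\tau e^{j-1}$ at $\mu_0$ are all positive or all negative.
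\end{defi}

The proof below works for any choice of the initial charts and of $C$. It therefore shows that this property does not depend on them.

For $j=1,2$ we have $e^j_1=A_j/\bar r_1$, $e^j_2=-\bar r_2B_j$ and $\sum_ie_i^j=W_{jL}$. Put $\Psi^\ell_i=\Phi(\ell\kappa_i,\ell\kappa_{i+1})$ and $\Psi^\ell=\Phi(\ell\kappa_1,\ell\kappa_2,\ell\kappa_3)$. The recursion for divided differences gives
\[
\Psi_1^\ell-\Psi_3^\ell=-\ell\,\bar r_1\bar r_2B_0\Psi^\ell,\qquad \Psi_2^\ell-\Psi_3^\ell=-\ell A_0\Psi^\ell.
\]
Therefore
\begin{equation}\label{edges}
\sum_{i=1}^3e^j_i\,\Psi_i^\ell=W_{jL}\Psi_3^\ell-\frac{\ell}{jL}K_{jL}\Psi^\ell\qquad(j=1,2).
\end{equation}
In particular, the principal terms of level $\ell=jL$ in \eqref{main} add up to $-\sum_ie_i^j\Psi_i^\ell-P_\ell e^{-\ell u}$.

In the next two lemmas the family is the whole of $\K_n$. First we show that the coefficients of the normal form can be moved freely.

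\begin{lem}\label{free}
Let $M$ be a level. Suppose that $d_k(\mu_0)=0$ whenever $\rho_k<M$, and that $n\ge2+\sum_i\lfloor M/w_i\rfloor$. Then the functions $P_\ell$ and $b_{i\ell}$, with $\ell\le M$ and $i,i+1\in S_\ell$, have linearly independent gradients at $\mu_0$.
\end{lem}

\begin{proof}
To each of these functions we associate a perturbation $\omega+\epsilon\,\omega_1$, where $\omega_1$ contains a monomial $Q=Z_1^{p_1}Z_2^{p_2}Z_3^{p_3}$ of degree $n$.
\begin{itemize}
\item For $b_{i\ell}$ we take $\omega_1=Q\,d\log(Z_i/Z_{i-1})$, with $p_iw_i=p_{i+1}w_{i+1}=\ell<p_{i-1}w_{i-1}$.
\item For $P_\ell$ we put $i=\iota(\ell)$ and take $\omega_1=Q\,d\log(Z_{i+1}/Z_{i-1})$, with $p_iw_i=\ell<p_{i\pm1}w_{i\pm1}$.
\end{itemize}
Such monomials exist by the hypothesis on $n$. We show that the Jacobian matrix is triangular with nonzero diagonal.

In both cases $p_jw_j\ge\ell$ for all $j$. Hence the functions $\log r_j$ change by elements of $\J_\ell$, and the transitions change only at levels $\ge\ell$. The steps of Proposition~\ref{normal} below level $\ell$ are thus independent of $\epsilon$, and so are the coefficients that they produce.

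In the charts given by those steps, the variation of $\log r_j$ is divisible by the local expression of $Q$. So the resonant coefficient of level $\ell$ is unchanged, except at $s_i$ in the first case. There $\partial_\epsilon\log r_i$ is a unit times the resonant monomial. For $\ell>0$ we have $\bar r_j=1$, so by \eqref{homol} the resonant changes of coordinates do not alter these coefficients. For $\ell=0$ they are simply $\log\bar r_j$. Thus the first perturbation moves $b_{i\ell}$ with nonzero speed and fixes the other $b_{j\ell}$, and the second one fixes all the $b_{j\ell}$.

It remains to see that the second perturbation moves $P_\ell$. By \eqref{main} with $M=\ell$ and (F2), at $\epsilon=0$ we have
\begin{equation}\label{mel}
\partial_\epsilon\delta=-(\partial_\epsilon P_\ell)\,e^{-\ell u}+\F_{>\ell}.
\end{equation}
On the other hand, normalise $Z_1+Z_2+Z_3=1$ and let $\gamma_u$ be the arc of orbit that defines the return map. The Poincar\'e--Melnikov formula gives $\partial_\epsilon\delta=\int_{\gamma_u}\Theta\,\omega_1$. Here $\Theta\omega$ is the differential of the first integral given by the coordinate $u$ of the arrival point. In the charts $\omega$ is a unit times $dt'+r_j\,dt$. So the variational equation in the proof of Lemma~\ref{dulac} shows that $\Theta$ has constant sign and that $|\Theta|\asymp1$ uniformly in $u$. That lemma also gives $\prod_jZ_j^{1/w_j}\asymp e^{-u}$ on $\gamma_u$.

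The derivative of $\log(Z_{i+1}/Z_{i-1})$ along the flow is a positive multiple of $-G_i$. So the integrand has constant sign in a fixed neighbourhood of the closed side $\Gamma_i$. The piece of $\gamma_u$ along the middle of that side contributes at least $ce^{-\ell u}$ in absolute value, with $c>0$. Outside that neighbourhood $Q=O(e^{-\ell'u})$ with $\ell'>\ell$, and the total variation of $\log(Z_{i+1}/Z_{i-1})$ is $O(u)$. Hence $|\partial_\epsilon\delta|\ge\frac c2e^{-\ell u}$ for large $u$, and \eqref{mel} shows that $\partial_\epsilon P_\ell\ne0$.
\end{proof}

By the \emph{sign} of a system of finite order we mean the sign of $\RR(s)-s$ for small $s>0$.

\begin{lem}\label{descent}
Let $X\in\K_n$ have order $k\ge1$, with $n\ge k+2$. Then arbitrarily close to $X$ there is a nonexceptional system in $\K_n$ of order $k^*-1$ whose sign is opposite to that of $X$.
\end{lem}

\begin{proof}
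Put $\ell=\rho_k$. Since $2+\sum_i\lfloor\ell/w_i\rfloor=k+m_k\le n$, Lemma~\ref{free} allows us to prescribe any small change of the coefficients up to level $\ell$. The coefficients that we do not mention are kept fixed. If $k=1$ we change $b_{30}$ and obtain order $0$ with either sign. Suppose that $k\ge2$ and, until further notice, that $X$ is not exceptional. In the first three cases below the weights do not change, so the order and the sign of the new system are given by Theorem~\ref{thmA}$(a)$.

\emph{Case 1: $d_k$ is associated with $P_\ell$.} Changing $P_\ell$ gives order $k-1$ and either sign. The new leading term has no logarithm, so the system is not exceptional.

\emph{Case 2: $d_k=-W_\ell$.} Changing $b_{\jmath(\ell)\ell}$ gives order $k-1$ and either sign. If $\ell=jL$ with $j\le2$, we must avoid the exceptional systems. At $X$ both $e^j$ and $e^{j-1}$ lie in the plane $\Pi$ of vectors with zero sum. We first move $(b_{1\ell},b_{2\ell},b_{3\ell})$ within $\Pi$ so that $e^j\notin\R e^{j-1}$, which keeps $d_1,\dots,d_k$ equal to zero. Then $e^j+\R e^{j-1}$ lies in $\Pi$ and misses the origin. It is therefore at a positive distance from the octants $\pm[0,+\infty)^3$, and it still misses them after a small change of $b_{3\ell}$.

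\emph{Case 3: $d_k=K_\ell$ and $\ell=jL$ with $j\ge3$.} We vary $A_p$ and $B_p$ for $1\le p\le j$, adjusting $b_{3,pL}$ so that $W_{pL}$ stays fixed. The perturbation is of the kind used for Wronskians in \cite{EG}. A unimodular linear change of the pair $(A,B)$ preserves $K$. After such a change we may assume that the orders of $A$ and $B$ at $z=0$ satisfy $1\le p<q\le\infty$ or $p=q=\infty$. By \eqref{Kj} the order of $K$ is $p+q$, so $p+q>j$.

Let $p'=\min(p,\lfloor(j-1)/2\rfloor)$ and $q'=j-p'$. Then $1\le p'<q'$, $p'\le p$ and $q'\le q$, and one of the last two inequalities is strict. Adding small multiples of $z^{p'}$ to $A$ and of $z^{q'}$ to $B$, we obtain
\[
K=-L(q'-p')A_{p'}B_{q'}z^j+O(z^{j+1}),
\]
with a nonzero coefficient of either sign. The new system has order $k-1$. Its leading term contains $\log^2s$, so it is not exceptional.

\emph{Case 4: $d_k=K_\ell$ and $\ell=jL$ with $j\le2$.} Now the resonance has to be broken. We have $d_{k+1}=-W_\ell\ne0$. Suppose that $W_\ell>0$, the other case being symmetric, so that $X$ has negative sign. Write $e=e^j$, $e'=e^{j-1}$ and $\mathbf 1=(1,1,1)$. Then $\mathbf 1\cdot e>0$ and $\mathbf 1\cdot e'=0$.

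Since $X$ is not exceptional, $e+\R e'$ misses the open positive octant. By separation there is a nonzero vector $y$ with nonnegative entries such that $y\cdot e'=0$ and $y\cdot e\le0$. It is not parallel to $\mathbf 1$. After subtracting a multiple of $\mathbf 1$ we may assume that $y_{i+1}=0$ for some $i$. The line $\Pi\cap y^\perp$ depends continuously on $y$. So, after arbitrarily small changes of $y$, $e$ and $e'$ (keeping $e'=0$ if $j=1$), we have
\[
y_{i-1}>0,\qquad y_i>0,\qquad y_{i+1}=0,\qquad y\cdot e<0,\qquad e'\in\Pi\cap y^\perp .
\]
The line $\Pi\cap y^\perp$ is spanned by the vector $h\in\Pi$ with $h_{i-1}=-1/y_{i-1}$ and $h_i=1/y_i$. For small $\epsilon>0$, choose the $b_{a0}$ so that $W_0=0$ and $\ell(\kappa_{a+1}-\kappa_a)=\epsilon h_a$ for $a=1,2,3$. Then $\kappa_i$ is strictly smaller than $\kappa_{i-1}$ and $\kappa_{i+1}$.

If $j=2$, the sum $\sum_ae'_a\Psi_a^L$ is proportional to $\sum_a(e^{-L\kappa_au}-e^{-L\kappa_{a+1}u})=0$. Since $W_L=\mathbf 1\cdot e'=0$, formula \eqref{edges} gives $K_L=0$. So, for both values of $j$, all the quantities of level less than $\ell$ still vanish. By \eqref{main} and \eqref{edges},
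\[
\delta=-\sum_ae_a\Psi_a^\ell-P_\ell e^{-\ell u}+\F_{>\ell}\sim-\Big(\frac{y\cdot e}{\epsilon}+O(1)\Big)e^{-\ell\kappa_iu}\quad\text{as }u\to+\infty.
\]
Thus the new system has positive sign, and its leading term has no logarithm. Its weights are $w_a\kappa_a$, so by \eqref{order} its order is $1+\sum_a\ell/w_a-2=k-1$.

Finally, suppose that $X$ is exceptional. Then $d_k=K_\ell$, and $d_{k-1}$ is associated with the coefficient $P$ of the preceding level. Changing this coefficient as in Case 1 gives a nonexceptional system of order $k-2$ and either sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $X$ is not exceptional, the upper bound is Theorem~\ref{thmA}$(b)$. Suppose that $X$ is exceptional, with $\ell=jL$ and $\tau$ as in Definition~\ref{exc}. Then $d_k=K_\ell$ is the first quantity of level $\ell$. We apply \eqref{main} with $M=\ell$ and rewrite the principal terms of level $\ell$ as
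\[
\psi+\tau\sum_ie_i^{j-1}\Psi_i^\ell,\qquad \psi:=-\sum_i(e^j_i+\tau e_i^{j-1})\Psi_i^\ell-P_\ell e^{-\ell u}.
\]
The second summand is zero if $j=1$. If $j=2$, it is a combination of $K_L$ and $W_L$ with coefficients in $\F_\ell$, by \eqref{edges}. So it can be included in the error terms of level $L$.

Attach the last term of $\psi$ to $\Psi_3^\ell$. Then \eqref{principal} shows that $\psi$ is a sum of three $\ell$-regular functions of the same sign, and so it is $\ell$-regular. We have obtained
\[
\delta=\sum_{p<k}d_p(\phi_p+\F_{>\rho_p})+(\psi+\F_{>\ell}).
\]
By Lemma~\ref{cheb}, $\delta$ has at most $k-1$ large zeros for $\mu$ near $\mu_0$.

For the lower bound we apply Lemma~\ref{descent} repeatedly, until we reach order $0$. This takes $k^*$ steps, and the condition on $n$ persists because the order decreases. Each step reverses the sign of $\RR(s)-s$ near $s=0$. We take each perturbation so small that the signs already obtained at finitely many values of $s$ persist. The final system is as close to $X$ as we wish, and $\RR(s)-s$ changes sign $k^*$ times in an arbitrarily small interval $(0,s_0)$. This gives $k^*$ limit cycles.
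\end{proof}

\section{Applications}\label{secC}

We first consider the most resonant situation, $\lambda_1=\lambda_2=\lambda_3=1$, in which only two quantities were available in \cite{MV,QS}. Here $L=1$, and a leading term $s^{1+j}|\log s|^m$ corresponds to the order $3j+1-m$.

\begin{theo}\label{examples}
Every $k\ge1$ is the exact cyclicity of some Kolmogorov polycycle in $\K_n$, for $n$ large. Moreover, for $j=1,2$ and $n\ge3j+2$, there are two systems in $\K_n$ with $\lambda_1=\lambda_2=\lambda_3=1$ and with the same leading term $\RR(s)-s\sim\Delta s^{1+j}|\log s|$, whose cyclicities in $\K_n$ are $3j-1$ and $3j$.
\end{theo}

\begin{proof}
Let $\Sigma=Z_1+Z_2+Z_3$, and take the system in $\K_n$ with $G_i=\Sigma^{n-1}(\Sigma-3Z_i)$. Its ratios are $1$, and it has the first integral $Z_1Z_2Z_3/\Sigma^3$. Hence its return map is the identity and its saddle quantities vanish, so that all the $P_\ell$ and $b_{i\ell}$ are zero.

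By Lemma~\ref{free} we can make $P_j\ne0$ and keep the other coefficients up to level $j$ equal to zero. This gives a nonexceptional system of order $3j+1$, for any $j$ and $n$ large. Lemma~\ref{descent} gives nonexceptional systems of all the lower orders. The first assertion now follows from Theorem~\ref{thmB}.

For the second one we instead set $(b_{1j},b_{2j},b_{3j})$ equal to $(\epsilon,\epsilon,\epsilon)$ or to $(2\epsilon,2\epsilon,-\epsilon)$. Both systems have $W_j=3\epsilon$ and order $3j$, and only the first is exceptional.
\end{proof}

\begin{obs}\label{needed}
Consider the exceptional system above with $j=1$. By Lemma~\ref{free}, the functions $d_1$, $d_2$ and $d_3=\bar r_2(A_1B_0-A_0B_1)$ vanish at it and have linearly independent gradients in $\K_n$. Its return map is not the identity, and yet its cyclicity is $2$. So the hypothesis on the ratios in Theorem~\ref{thmA}$(c)$ cannot be omitted.
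\end{obs}

Our second application concerns the setting of \cite{QS}. Let $\Gamma$ be a hyperbolic polycycle with $p\ge3$ distinct vertices whose connections persist in an analytic family of analytic vector fields. Suppose that $\lambda_1\cdots\lambda_p=1$ at $\mu_0$. Define the weights by $w_1=1$ and $w_{i+1}=\lambda_i(\mu_0)w_i$, and form the list $\rho_k$ with all of them as in Definition~\ref{list}.

\begin{theo}\label{polygon}
If no two nonconsecutive sides have commensurable weights, then Theorem~\ref{thmA} holds for $\Gamma$, with $d_1=1-\lambda_1\cdots\lambda_p$. More generally, let $M$ be a level such that the weights of two nonconsecutive sides never have a common multiple in $(0,M]$. Then the $d_k$ with $\rho_k\le M$ are defined. The cyclicity is at most $k$ if $\rho_{k+1}\le M$ and $d_{k+1}(\mu_0)\ne0$, and assertion $(c)$ of Theorem~\ref{thmA} holds if $\rho_k\le M$.
\end{theo}

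\begin{proof}
The local separatrices are analytic and depend analytically on $\mu$, so charts exist at each saddle. Section~\ref{secA} uses nothing else about the vector field, and this settles the case $p=3$.

Let $p\ge4$. For $0<\ell\le M$ the set $S_\ell$ consists of one side or of two consecutive sides, so the proof of Proposition~\ref{normal} applies to these levels unchanged. At level $0$ we choose $\gamma_1,\dots,\gamma_p$ successively, and we put $\iota(0)=1$, $\jmath(0)=p$, $W_\ell=\sum_ib_{i\ell}$ and $\kappa_i=\bar r_1\cdots\bar r_{i-1}$ for $1\le i\le p$. Steps 1 to 3 in the proof of Theorem~\ref{expansion} are also unchanged. Step 4 is not needed, because in $R_0$ the $r_i$ are constants with product $1$, so that $R_0$ is the identity. Thus \eqref{main} holds.

The proof of Theorem~\ref{thmA} now applies. It uses the levels beyond $M$ only through Lemma~\ref{bautin}, which is not needed for $(c)$, nor for the upper bound when $d_{k+1}(\mu_0)$ is nonzero.
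\end{proof}

The hypothesis of \cite[Theorem B]{QS} implies that the smallest weight is attained only once, so that Theorem~\ref{polygon} applies with $M=\rho_3$. For analytic families we thus recover the bounds of \cite{QS}, and for all ratios outside countably many hypersurfaces we extend them to every order. We do not know the exact cyclicity when $p\ge4$ and two nonconsecutive sides have commensurable weights.

\end{document}
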